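\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}x\mathrm{d}t}
\newcommand{\pw}[1]{\bm{#1}^{q}}
\def\Xint#1#2{\mathchoice
  {\XXint\displaystyle\textstyle{#1}{#2}}%
  {\XXint\textstyle\scriptstyle{#1}{#2}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}{#2}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}{#2}}\!#2}
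\def\XXint#1#2#3#4{{\setbox0=\hbox{$#1{#2#3}{#4}$}%
  \vcenter{\hbox{$#2#3$}}\kern-0.5\wd0}}
\def\bint{\Xint{-}{\int}}
\def\biint{\Xint{-\!-}{\iint}}

\begin{document}

\title[A short proof of higher integrability]{A short proof of higher integrability\\ for singular doubly nonlinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Moring, Sch\"atzler and Scheven on the higher integrability of the spatial gradient for systems modelled on
\[
\partial_t\big(|u|^{q-1}u\big)-\Div\big(|Du|^{p-2}Du\big)=\Div\big(|F|^{p-2}F\big)
\quad\text{in }\Omega\times(0,T),\ \ \Omega\subset\R^n .
\]
The length of our intrinsic cylinders is an explicit function of a spatial mean of $u$ on one time slice. This leaves one stopping time argument and one type of cylinder. The proof yields the same quantitative estimate for all $q\ge1$ and $p>\frac{n(q+1)}{n+q+1}$, so it also removes the upper bound on $q$ from the original theorem.
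\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ is an open subset of $\R^n$ with $n\ge2$, and $\Omega_T:=\Omega\times(0,T)$ with $0<T<\infty$. We study maps $u\colon\Omega_T\to\R^N$, $N\ge1$, that solve
\begin{equation}\label{eq:system}
\partial_t\big(|u|^{q-1}u\big)-\Div\A(x,t,u,Du)=\Div\big(|F|^{p-2}F\big)\quad\text{in }\Omega_T .
\end{equation}
The vector field $\A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ is of Carath\'eodory type, and there are constants $0<C_o\le C_1<\infty$ such that
\begin{equation}\label{eq:structure}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1}
\end{equation}
for a.e.\ $(x,t)$ and all $(u,\xi)$. The model case $\A=|\xi|^{p-2}\xi$ contains the parabolic $p$-Laplace system ($q=1$), the fast diffusion system ($p=2$, $q>1$) and Trudinger's system ($p=q+1$).

\begin{definition}\label{def:solution}
Let $F\in L^p_{\loc}(\Omega_T,\R^{Nn})$. A \emph{weak solution} of \eqref{eq:system} is a map
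\[
u\in C\big((0,T);L^{q+1}_{\loc}(\Omega,\R^N)\big)\cap L^p_{\loc}\big(0,T;W^{1,p}_{\loc}(\Omega,\R^N)\big)
\]
such that, for all $\varphi\in C_0^\infty(\Omega_T,\R^N)$,
\[
\iint_{\Omega_T}|u|^{q-1}u\cdot\partial_t\varphi\dz
=\iint_{\Omega_T}\big(\A(x,t,u,Du)+|F|^{p-2}F\big)\cdot D\varphi\dz .
\]
\end{definition}

We prove the following theorem.

\begin{theorem}\label{thm:main}
Let $q\ge1$ and $p>\frac{n(q+1)}{n+q+1}$. There are $\eps_o\in(0,1]$ and $c\ge1$, depending only on $n,p,q,C_o,C_1$, with the following property. If $F\in L^\sigma_{\loc}(\Omega_T,\R^{Nn})$ for some $\sigma>p$ and $u$ is a weak solution of \eqref{eq:system} under \eqref{eq:structure}, then
\[
Du\in L^{p(1+\eps_1)}_{\loc}(\Omega_T,\R^{Nn}),\qquad \eps_1:=\min\big\{\eps_o,\tfrac\sigma p-1\big\}.
\]
Moreover, for all $\eps\in(0,\eps_1]$ and all $Q_\varrho=B_\varrho(x_o)\times(t_o-\varrho^{q+1},t_o+\varrho^{q+1})\Subset\Omega_T$,
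\begin{align*}
\biint_{Q_{\varrho/2}}|Du|^{p(1+\eps)}\dz
&\le c\bigg(1+\biint_{Q_\varrho}\frac{|u|^{p^\sharp}}{\varrho^{p^\sharp}}+|F|^p\dz\bigg)^{\eps d}\biint_{Q_\varrho}|Du|^p\dz\\
&\quad+c\biint_{Q_\varrho}|F|^{p(1+\eps)}\dz ,
\end{align*}
where $p^\sharp:=\max\{p,q+1\}$ and
\begin{equation}\label{eq:d}
d:=\begin{cases}\frac p{q+1}&\text{if }p\ge q+1,\\[4pt]
\frac{p(q+1)}{p(q+1)+n(p-q-1)}&\text{if }p<q+1.\end{cases}
\end{equation}
\end{theorem}

Under the additional hypothesis
\begin{equation}\label{eq:old-range}
1<q<\max\big\{\tfrac{n+2}{n-2},\tfrac{2p}{n}+1\big\},
\end{equation}
this is the main theorem of Moring, Sch\"atzler and Scheven \cite[Theorem 1.2]{MSS}. They point out that, for systems, removing the upper bound in \eqref{eq:old-range} is an open problem even when $p=q+1$. Our argument has no use for this bound. In particular, Theorem~\ref{thm:main} covers Trudinger's system for every $p\ge2$.

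We briefly recall the earlier work. The subject goes back to Gehring \cite{Gehring} and, for elliptic systems, to Meyers and Elcrat \cite{ME}. Giaquinta and Struwe \cite{GiSt} treated parabolic systems with $p=2$ and $q=1$. Kinnunen and Lewis \cite{KL} reached all $p>\frac{2n}{n+2}$ by running a stopping time argument on the intrinsic cylinders of DiBenedetto and Friedman \cite{DF}. For a recent approach to the case $q=1$ through parabolic Poincar\'e inequalities, see \cite{KK}. When $q\ne1$, the cylinders must also reflect the size of $u$. This was first achieved by Gianazza and Schwarzacher \cite{GS1,GS2} for non-negative solutions of porous medium type equations, and then in \cite{BDKoS,BDS1} for systems. B\"ogelein, Duzaar, Kinnunen and Scheven \cite{BDKiS} introduced a geometry depending on both $u$ and $Du$ and treated Trudinger's system for $\frac{2n}{n+2}<p<\frac{2n}{(n-2)_+}$. Saari and Schwarzacher \cite{SS} dispensed with the upper bound for non-negative solutions of the scalar equation. The range $q<1$ is the subject of \cite{BDS2}. Critical and subcritical exponents, which we do not consider, are studied in \cite{BDGL,Li}.

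The closest work is \cite{MSS}. There, a scaling parameter $\theta$ is defined implicitly, through an average of $|u|^{p^\sharp}$ over a cylinder that itself depends on $\theta$. This is the source of the upper bound in \eqref{eq:old-range}. The parameter is then made monotone in the radius, which produces two types of cylinders. Sobolev--Poincar\'e inequalities are proved for each type, with further cases according to the position of $p$ relative to $2$ and $q+1$.

Two observations let us avoid these steps. The first is that the size of $u$ can be read off on a single time slice. We use the cylinders
\[
K_r(x)\times(t-s,t+s),\qquad s=\lambda^{2-p}r^2\big(|a_r(x,t)|+\lambda r\big)^{q-1},
\]
where $K_r(x)$ is a cube and $a_r(x,t)$ is a mean of $u(\cdot,t)$ over it. If $|Du|+|F|$ is small on average compared with $\lambda$, then the means at the next smaller scale stay within a fraction of $\lambda r$ of $a_r(x,t)$. This is Lemma~\ref{lem:osc}, the central step of the proof. It shows that, until the stopping time, the cylinders are automatically nested and have the Vitali property. The second observation is that on a stopping cylinder a reverse H\"older inequality is merely a lower bound by a constant, once $\lambda$ and $r$ are scaled to $1$. Hence no exponents have to be matched, and the bound follows from Lemma~\ref{lem:osc} and a single use of the energy estimate.

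The remaining tools are known. Weighted slice-wise means were used in \cite{GiSt}. Lemma~\ref{lem:means} is a weighted form of the quasi-minimality and gluing lemmas in \cite{BDKiS,BDS2,MSS}. The convexity proof of the energy estimate follows Alt and Luckhaus \cite{AL}. The subdivision in Lemma~\ref{lem:poincare} is the classical device behind Friedrichs' inequality and compactness lemmas of Aubin--Lions type. The passage from stopping cylinders to level sets follows \cite{KL}. We localize with a weight, as in proofs of Gehring's lemma \cite[Chapter 6]{Giusti}. Beyond basic analysis, we quote only the elementary inequality \eqref{eq:power}, the Sobolev inequalities and the strong density theorem.

Section~\ref{sec:prelim} contains the energy estimate and the properties of the means. Lemma~\ref{lem:osc} and the resulting Sobolev--Poincar\'e type inequalities are in Section~\ref{sec:poincare}, and the reverse H\"older inequality is in Section~\ref{sec:reverse}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

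\section{Preliminaries}\label{sec:prelim}

From now on, $p$, $q$ and $u$ are as in Theorem~\ref{thm:main}. We call $n,p,q,C_o,C_1$ the \emph{data}. Unless stated otherwise, $c\ge1$ depends only on the data and may change from line to line. We write $z=(x,t)$, $u(t)=u(\cdot,t)$, $\pw{a}=|a|^{q-1}a$ for $a\in\R^N$, and
\[
K_r(x):=x+(-r,r)^n,\qquad K_r:=K_r(0),\qquad H:=|Du|+|F| .
\]
For $Q=K_r(x)\times(t-s,t+s)$ and $\kappa>0$ we put $\kappa Q:=K_{\kappa r}(x)\times(t-\kappa s,t+\kappa s)$. The lower bound on $p$ ensures that
\[
m:=\max\Big\{p-1,\frac{np^\sharp}{n+p^\sharp}\Big\}\quad\text{satisfies}\quad 1\le m<p .
\]
On a cube $K=K_r(x)$, the Sobolev--Poincar\'e inequality for $v\in W^{1,m}(K,\R^N)$ with mean value $(v)_K$ reads
\begin{equation}\label{eq:sobolev}
\bigg(\bint_K|v-(v)_K|^{p^\sharp}\dy\bigg)^{1/p^\sharp}\le cr\bigg(\bint_K|Dv|^m\dy\bigg)^{1/m}.
\end{equation}
The constant is independent of $N$, as one sees from the scalar inequality for $|v-(v)_K|$ and the $L^1$-Poincar\'e inequality.

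For $a\in\R^N$ and $\tau\ge0$ let $g_a(\tau):=(|a|+\tau)^{q-1}\tau$. Since $|a|+|b|$ and $|a|+|b-a|$ are comparable, the standard estimate for powers of vectors (cf.\ \cite[Lemma 8.3]{Giusti}) takes the form
\begin{equation}\label{eq:power}
c^{-1}g_a(|b-a|)\le|\pw{b}-\pw{a}|\le c\,g_a(|b-a|)\qquad\text{for all }a,b\in\R^N .
\end{equation}
The function $g_a$ is strictly increasing, and $Cg_a(\tau)\le g_a(C\tau)$ for $C\ge1$. Therefore
\begin{equation}\label{eq:invert}
|\pw{b}-\pw{a}|\le Cg_a(\tau)\ \text{ with }C\ge1\quad\Longrightarrow\quad|b-a|\le cC\tau .
\end{equation}
We also note that
\begin{equation}\label{eq:small}
\gamma^qg_a(1)\le g_a(\gamma)\qquad\text{for }0\le\gamma\le1 .
\end{equation}

The next statement is the strong density theorem of Saks; see \cite{JMZ}.

\begin{lemma}\label{lem:density}
Let $E\subset\R^{n+1}$ be measurable. For a.e.\ $z\in E$ we have $|E\cap P_k|/|P_k|\to1$ for every sequence of axis-parallel open boxes $P_k\ni z$ whose diameters tend to $0$.
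\end{lemma}

We turn to the system. Let $G:=\A(x,t,u,Du)+|F|^{p-2}F$, so that $|G|\le cH^{p-1}$. If $K\Subset\Omega$ is a ball or a cube and $0<t_1<t_2<T$, then
\begin{equation}\label{eq:slices}
\int_K\big(\pw{u}(t_2)-\pw{u}(t_1)\big)\cdot\varphi\dx=-\int_{t_1}^{t_2}\!\!\int_KG\cdot D\varphi\dz
\end{equation}
for all $\varphi\in W^{1,p}_0(K,\R^N)$. For smooth $\varphi$, this follows from Definition~\ref{def:solution} and the continuity of $t\mapsto\pw{u}(t)\in L^{(q+1)/q}(K)$. The general case follows by density, because $W_0^{1,p}(K)$ embeds into $L^{q+1}(K)$.

For $a,v\in\R^N$ define
\[
\Psi_a(v):=\tfrac q{q+1}|v|^{q+1}-\pw{v}\cdot a+\tfrac1{q+1}|a|^{q+1}.
\]
As a function of $\pw{v}$, this is convex with gradient $v-a$. Hence
\begin{equation}\label{eq:convex}
\Psi_a(v)-\Psi_a(w)\le(\pw{v}-\pw{w})\cdot(v-a),
\end{equation}
and $\Psi_a$ has its minimum $0$ at $a$. Taking $w=a$ and using \eqref{eq:power}, we get
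\begin{equation}\label{eq:Psi}
0\le\Psi_a(v)\le c(1+|a|)^{q-1}\big(|v-a|^2+|v-a|^{q+1}\big).
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:energy}
Let $K\Subset\Omega$ be a ball or a cube, $\zeta\in C_0^\infty(K)$ with $0\le\zeta\le1$, $a\in\R^N$ and $0<t_1<t_2<T$. Then
\begin{align*}
&\int_K\zeta^p\Psi_a(u(t_2))\dx+\frac{C_o}2\int_{t_1}^{t_2}\!\!\int_K\zeta^p|Du|^p\dz\\
&\qquad\le\int_K\zeta^p\Psi_a(u(t_1))\dx+c\int_{t_1}^{t_2}\!\!\int_K|D\zeta|^p|u-a|^p+|F|^p\dz .
\end{align*}
\end{lemma}

\begin{proof}
The function $e(t):=\int_K\zeta^p\Psi_a(u(t))\dx$ is continuous. For $0<h<t_1$ and a.e.\ $t\in(t_1,t_2)$, apply \eqref{eq:convex} and then \eqref{eq:slices} on $(t-h,t)$ with $\varphi=\zeta^p(u(t)-a)$. This gives
\[
\frac{e(t)-e(t-h)}h\le-\int_K\bigg(\bint_{t-h}^tG(\tau)\,\mathrm{d}\tau\bigg)\cdot D\big(\zeta^p(u(t)-a)\big)\dx .
\]
Integrate over $(t_1,t_2)$ and let $h\downarrow0$. The time averages of $G$ converge to $G$ in $L^{p/(p-1)}$, so
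\[
e(t_2)-e(t_1)\le-\int_{t_1}^{t_2}\!\!\int_KG\cdot D\big(\zeta^p(u-a)\big)\dz .
\]
By \eqref{eq:structure},
\[
-G\cdot D\big(\zeta^p(u-a)\big)\le-C_o\zeta^p|Du|^p+\zeta^p|F|^{p-1}|Du|+c(\zeta H)^{p-1}|D\zeta||u-a|,
\]
and Young's inequality concludes the proof.
\end{proof}

Fix $\phi\in C_0^\infty(K_1)$, depending only on $n$, with $\phi\ge0$ and $(\phi)_{K_1}=1$. For $K_r(x)\Subset\Omega$ and every $t\in(0,T)$, define the mean $a_r(x,t)\in\R^N$ by
\[
\pw{a}_r(x,t)=\bint_{K_r(x)}\phi\Big(\frac{y-x}r\Big)\pw{u}(y,t)\dy .
\]

\begin{lemma}\label{lem:means}
Let $K=K_r(x)\Subset\Omega$. For every $t$ with $u(t)\in W^{1,p}(K,\R^N)$,
\begin{equation}\label{eq:space}
\bigg(\bint_K|u(t)-a_r(x,t)|^{p^\sharp}\dy\bigg)^{1/p^\sharp}\le cr\bigg(\bint_K|Du(t)|^m\dy\bigg)^{1/m},
\end{equation}
and for all $0<t_1<t_2<T$,
\begin{equation}\label{eq:time}
\big|\pw{a}_r(x,t_2)-\pw{a}_r(x,t_1)\big|\le\frac cr\int_{t_1}^{t_2}\!\bint_KH^{p-1}\dy\dt .
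\end{equation}
\end{lemma}

\begin{proof}
Let $b:=(u(t))_K$ and let $X$ be the left-hand side of \eqref{eq:sobolev} for $v=u(t)$. By \eqref{eq:power} and H\"older's inequality,
\[
|\pw{a}_r(x,t)-\pw{b}|\le c\bint_K|b|^{q-1}|u(t)-b|+|u(t)-b|^q\dy\le c\,g_b(X).
\]
So $|a_r(x,t)-b|\le cX$ by \eqref{eq:invert}, and \eqref{eq:space} follows from \eqref{eq:sobolev}. For \eqref{eq:time}, test \eqref{eq:slices} with $\phi(\frac{\cdot-x}r)$ times an arbitrary unit vector.
\end{proof}

For $\lambda>0$ and $z_o=(x_o,t_o)$, our \emph{intrinsic cylinders} are
\[
Q_r^{(\lambda)}(z_o):=K_r(x_o)\times(t_o-s,t_o+s),\qquad s:=\lambda^{2-p}r^2\big(|a_r(z_o)|+\lambda r\big)^{q-1}.
\]
They are compatible with the scaling
\begin{equation}\label{eq:scaling}
\tilde u(x,t):=\frac{u(Z)}{\lambda r},\quad\tilde F(x,t):=\frac{F(Z)}\lambda,\quad Z:=\big(x_o+rx,\ t_o+\lambda^{q+1-p}r^{q+1}t\big).
\end{equation}
Indeed, $\tilde u$ solves \eqref{eq:system} with $\tilde F$ and the vector field $\lambda^{1-p}\A(Z,\lambda r\tilde u,\lambda\xi)$, which satisfies \eqref{eq:structure} with the same constants. Moreover, $D\tilde u=Du(Z)/\lambda$, and the means of $\tilde u$ are $\tilde a_h(x,t)=a_{hr}(Z)/(\lambda r)$. So in the next two sections we may assume in each proof that $\lambda=r=1$ and $z_o=0$. The intrinsic cylinder is then
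\begin{equation}\label{eq:normal}
Q=K_1\times(-s,s),\qquad s=(1+|a|)^{q-1}=g_a(1),\qquad a:=a_1(0,0).
\end{equation}

\section{Parabolic Sobolev--Poincar\'e type inequalities}\label{sec:poincare}

We first show that the means hardly move in an intrinsic cylinder on which $H$ is small. Nothing is assumed about the size of $u$.

\begin{lemma}\label{lem:osc}
For every $h\in(0,1]$ there is $\omega(h)\in(0,h^n]$, depending only on $h$ and the data, with the following property. If $Q=Q_r^{(\lambda)}(z_o)\Subset\Omega_T$ satisfies
\begin{equation}\label{eq:smallness}
\biint_QH^m\dz\le\big(\omega(h)\lambda\big)^m,
\end{equation}
then
\[
|a_{hr}(y,\tau)-a_r(z_o)|\le\lambda hr\qquad\text{whenever }K_{hr}(y)\times\{\tau\}\subset Q .
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:normal}. Let \eqref{eq:smallness} hold with a number $\omega\in(0,h^n]$ so small that
\[
\gamma:=\big(h^{-n-1}\omega^{p-1}\big)^{1/q}+h^{-n}\omega\le1 .
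\]
The constants $c$ below do not depend on $h$ or $\omega$. Choose $t_*\in(-s,s)$ with $u(t_*)\in W^{1,p}(K_1,\R^N)$ and $\bint_{K_1}|Du(t_*)|^m\dx\le\omega^m$. We pass from $a$ to $a':=a_h(y,\tau)$ by way of
\[
b:=a_1(0,t_*)\qquad\text{and}\qquad b':=a_h(y,t_*).
\]
By \eqref{eq:space} on $K_h(y)$ and on $K_1$,
\[
|b'-b|\le\bint_{K_h(y)}|u(t_*)-b'|\dx+h^{-n}\bint_{K_1}|u(t_*)-b|\dx\le ch^{-n}\omega\le c\gamma .
\]
By \eqref{eq:time} on the same two cubes, and since $p-1\le m$,
\[
|\pw{b}-\pw{a}|+|\pw{(a')}-\pw{(b')}|\le ch^{-n-1}s\biint_QH^{p-1}\dz\le c\gamma^qs .
\]
We have $\gamma^qs\le g_a(\gamma)$ by \eqref{eq:small}, so \eqref{eq:invert} gives $|b-a|\le c\gamma$. Thus $|b'-a|\le c\gamma\le c$. This implies $s\le c\,g_{b'}(1)$, and hence $\gamma^qs\le c\,g_{b'}(\gamma)$. A second application of \eqref{eq:invert} gives $|a'-b'|\le c\gamma$. Altogether $|a'-a|\le c\gamma$, which is at most $h$ if $\omega=\omega(h)$ is small enough.
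\end{proof}

Subdividing the cube turns this into bounds for both terms containing $u$ on the right-hand side of the energy estimate.

\begin{lemma}\label{lem:poincare}
Let $1/h\in\N$, let $Q=Q_r^{(\lambda)}(z_o)=K\times(t_o-s,t_o+s)\Subset\Omega_T$ satisfy \eqref{eq:smallness}, and let $a=a_r(z_o)$. Then, with $c$ independent of $h$,
\[
\biint_Q\frac{|u-a|^p}{r^p}\dz\le ch^p\bigg(\lambda^p+\biint_Q|Du|^p\dz\bigg),
\]
and there is $t_1\in(t_o-s,t_o-\frac s2)$ such that
\[
\bint_K\frac{|u(t_1)-a|^{p^\sharp}}{r^{p^\sharp}}\dx\le c(h\lambda)^{p^\sharp}.
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:normal}, and divide $K_1$ into $h^{-n}$ cubes $K'=K_h(y)$. For a.e.\ $t\in(-s,s)$ and each $K'$, inequality \eqref{eq:space} and Lemma~\ref{lem:osc} give
\begin{equation}\label{eq:tile}
\bigg(\bint_{K'}|u(t)-a|^{p^\sharp}\dx\bigg)^{1/p^\sharp}\le ch\bigg(\bint_{K'}|Du(t)|^m\dx\bigg)^{1/m}+h .
\end{equation}
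Since $m<p\le p^\sharp$, we may replace both exponents by $p$. Taking $p$-th powers and averaging over $K'$ and $t$ proves the first claim.

By \eqref{eq:smallness}, there is $t_1\in(-s,-\frac s2)$ for which \eqref{eq:tile} holds and
\[
\bint_{K_1}|Du(t_1)|^m\dx\le4\omega(h)^m\le4h^n .
\]
Then $\bint_{K'}|Du(t_1)|^m\dx\le4$ for every $K'$. So the right-hand side of \eqref{eq:tile} is at most $ch$ for $t=t_1$, which proves the second claim.
\end{proof}

\section{Reverse H\"older inequality}\label{sec:reverse}

We state the reverse H\"older inequality directly in terms of level sets.

\begin{lemma}\label{lem:reverse}
For every $\kappa\in(0,1)$ there are $\eta\in(0,\frac12]$ and $C\ge1$, depending only on $\kappa$ and the data, with the following property. If $Q=Q_r^{(\lambda)}(z_o)\Subset\Omega_T$ satisfies
\begin{equation}\label{eq:intrinsic}
\biint_QH^p\dz\le\lambda^p\qquad\text{and}\qquad\biint_{\frac12Q}H^p\dz\ge\kappa\lambda^p,
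\end{equation}
then
\[
\lambda^p|Q|\le C\lambda^{p-m}\iint_{Q\cap\{|Du|>\eta\lambda\}}|Du|^m\dz+C\iint_{Q\cap\{|F|>\eta\lambda\}}|F|^p\dz .
\]
\end{lemma}

\begin{proof}
Assume \eqref{eq:normal}. Let $1/h\in\N$ and suppose that
\begin{equation}\label{eq:contra}
\biint_QH^m\dz\le\omega(h)^m\qquad\text{and}\qquad\biint_Q|F|^p\dz\le h .
\end{equation}
Take $t_1$ from Lemma~\ref{lem:poincare}. That lemma, \eqref{eq:Psi}, the inequalities $2\le q+1\le p^\sharp$ and the first condition in \eqref{eq:intrinsic} yield
\[
\int_{K_1}\Psi_a(u(t_1))\dx\le csh^2,\qquad\iint_Q|u-a|^p\dz\le csh^p .
\]
Apply Lemma~\ref{lem:energy} on $K_1\times(t_1,\frac s2)$, with $\zeta=1$ on $K_{1/2}$ and $|D\zeta|\le c$. Since $|\frac12Q|=s$, we obtain
\[
\biint_{\frac12Q}H^p\dz\le c(h^2+h^p+h)\le c_1h,
\]
where $c_1$ depends only on the data. Now fix $h$ with $c_1h<\kappa$. Then the second condition in \eqref{eq:intrinsic} shows that \eqref{eq:contra} is false. Consequently,
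\[
X:=\biint_Q|Du|^m+|F|^p\dz\quad\text{satisfies}\quad X^{1/m}+X^{1/p}>\omega(h)\ \text{ or }\ X>h .
\]
In either case $X\ge2\mu$ for some $\mu\in(0,1]$ depending only on $\kappa$ and the data. Choose $\eta\in(0,\frac12]$ with $\eta^m+\eta^p\le\mu$. The values $|Du|\le\eta$ and $|F|\le\eta$ contribute at most $\mu$ to $X$, and the claim follows with $C=1/\mu$.
\end{proof}

\section{Proof of the higher integrability}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. By \eqref{eq:scaling} with $\lambda=1$ and $r=\varrho$, we may assume $Q_\varrho=Q_1=B_1\times(-1,1)$. Set $\|z\|:=\max\{|x|,|t|\}$ and
\[
M:=1+\biint_{Q_1}|u|^{p^\sharp}+|F|^p\dz,\qquad U:=\big\{\|z\|<\tfrac34\big\}.
\]
Choose $t_1\in(-1,-\frac34)$ with $\int_{B_1}|u(t_1)|^{q+1}\dx\le cM$. Lemma~\ref{lem:energy} on $B_1$, with $a=0$ and $\zeta=1$ on $B_{3/4}$, gives
\begin{equation}\label{eq:global}
\sup_{|t|<3/4}\int_{B_{3/4}}|u(t)|^{q+1}\dx+\iint_UH^p\dz\le cM .
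\end{equation}

\subsection{Construction of a system of cylinders}

Let $L\ge1$ be a constant to be fixed in Lemma~\ref{lem:start}, and put
\[
\lambda_o:=(LM)^{d/p}\ge1,\qquad\beta:=\frac p{d(n+q+1)} .
\]
We let the domain shrink as the level grows. For $\lambda\ge\lambda_o$, define
\[
R(\lambda):=\tfrac12+\tfrac14(\lambda_o/\lambda)^\beta,\qquad U_\lambda:=\{\|z\|<R(\lambda)\}\subset U .
\]
Fix $\lambda\ge2\lambda_o$ and let
\[
\ell:=\frac{R(\lambda/2)-R(\lambda)}{2^q\sqrt n}<1,\qquad r_0:=\ell\,\lambda^{\frac{p-p^\sharp}{q+1}},\qquad r_k:=4^{-k}r_0 .
\]
Definition \eqref{eq:d} says that $\frac pd=q+1+(n+q+1)\frac{p-p^\sharp}{q+1}$. Since $\ell$ is a fixed multiple of $(\lambda_o/\lambda)^\beta$, we have
\begin{equation}\label{eq:r0}
r_0\le\ell,\qquad\lambda^{q+1-p}r_0^{q+1}\le\ell,\qquad\lambda^{q+1}r_0^{n+q+1}=\ell^{n+q+1}\lambda^{p/d}\ge\frac{LM}c .
\end{equation}
In particular, $K_{r_0}(x)\subset B_{R(\lambda/2)}$ for every $z=(x,t)\in U_\lambda$. For such $z$ and $k\ge0$ we may therefore set
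\[
P_k(z):=Q_{r_k}^{(\lambda)}(z),\qquad\theta_k(z):=|a_{r_k}(z)|+\lambda r_k .
\]
The time interval of $P_k(z)$ has half-length $\lambda^{2-p}r_k^2\theta_k(z)^{q-1}$. With $\delta:=\omega(\frac14)<1$, we call $P_k(z)$ \emph{good} if
\[
P_k(z)\subset U_{\lambda/2}\qquad\text{and}\qquad\biint_{P_k(z)}H^p\dz\le(\delta\lambda)^p .
\]

\begin{lemma}\label{lem:nested}
If $P_k(z)$ is good, then
\begin{equation}\label{eq:step}
|a_{r_{k+1}}(w)-a_{r_k}(z)|\le\lambda r_{k+1}\qquad\text{for all }w\in\tfrac12P_k(z).
\end{equation}
Moreover, $\theta_{k+1}(z)\le\theta_k(z)$, $P_{k+1}(z)\subset\frac14P_k(z)$ and $|P_k(z)|\le c|P_{k+1}(z)|$.
\end{lemma}

\begin{proof}
By H\"older's inequality, Lemma~\ref{lem:osc} applies with $h=\frac14$ and gives \eqref{eq:step}. The choice $w=z$ shows that $\frac15\theta_k(z)\le\theta_{k+1}(z)\le\theta_k(z)$. The last two claims follow from this.
\end{proof}

\begin{lemma}\label{lem:start}
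If $L$ is large enough, depending only on the data, then $P_0(z)$ and $P_1(z)$ are good for every $z\in U_\lambda$.
\end{lemma}

\begin{proof}
By H\"older's inequality, \eqref{eq:global} and \eqref{eq:r0},
\[
|a_{r_0}(z)|^{q+1}\le cMr_0^{-n}\le\frac cL(\lambda r_0)^{q+1}.
\]
For large $L$ we get $\theta_0(z)\le2\lambda r_0$. By \eqref{eq:r0}, the time interval of $P_0(z)$ then has half-length at most $2^{q-1}\ell$, so $P_0(z)\subset U_{\lambda/2}$. Next, for $k\in\{0,1\}$ we have
\[
|P_k(z)|\ge\lambda^{q+1-p}r_k^{n+q+1}\ge\frac{LM}{c\lambda^p}.
\]
Thus, if $P_k(z)\subset U$, the average of $H^p$ over $P_k(z)$ is at most $c\lambda^p/L$ by \eqref{eq:global}. For large $L$ this shows first that $P_0(z)$ is good. Then $P_1(z)\subset P_0(z)$ by Lemma~\ref{lem:nested}, so $P_1(z)$ is good as well.
\end{proof}

\subsection{Vitali type covering property}

\begin{lemma}\label{lem:engulf}
Let $P_k(z)$ and $P_k(z')$ be good. If $P_{k+1}(z')$ meets $P_{k+1}(z)$, then $P_{k+1}(z')\subset P_k(z)$.
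\end{lemma}

\begin{proof}
We claim that $\theta_{k+1}(z')\le\theta_k(z)$. If $\theta_{k+1}(z')\le\theta_{k+1}(z)$, this follows from Lemma~\ref{lem:nested}. Otherwise $P_{k+1}(z')$ is at least as long as $P_{k+1}(z)$, and so
\[
z\in2P_{k+1}(z')\subset\tfrac12P_k(z').
\]
We apply \eqref{eq:step} in $P_k(z')$ with $w=z'$ and with $w=z$, and in $P_k(z)$ with $w=z$. This gives $|a_{r_{k+1}}(z')-a_{r_k}(z)|\le3\lambda r_{k+1}$. Hence
\[
\theta_{k+1}(z')\le|a_{r_k}(z)|+4\lambda r_{k+1}=\theta_k(z),
\]
as claimed. Consequently, every edge of $P_{k+1}(z')$ and of $P_{k+1}(z)$ is at most a quarter as long as the corresponding edge of $P_k(z)$. Since the two smaller cylinders meet, $P_{k+1}(z')\subset\frac34P_k(z)$.
\end{proof}

\subsection{Stopping time argument}

Let $E_\lambda:=\{z\in U_\lambda:|Du(z)|>\lambda\}$, and let $E'\subset E_\lambda$ be the subset of full measure on which the conclusion of Lemma~\ref{lem:density} holds for $E_\lambda$. Let $z\in E'$. If all $P_k(z)$ were good, they would shrink to $z$ by Lemma~\ref{lem:nested}, while Chebyshev's inequality would give $|E_\lambda\cap P_k(z)|\le\delta^p|P_k(z)|$. This contradicts the choice of $E'$. So, by Lemma~\ref{lem:start}, there is $k(z)\ge1$ such that
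\[
P_0(z),\dots,P_{k(z)}(z)\ \text{ are good},\qquad P_{k(z)+1}(z)\ \text{ is not good}.
\]
Write $S(z):=P_{k(z)}(z)$. By Lemma~\ref{lem:nested}, the cylinder $P_{k(z)+1}(z)$ lies in $\frac12S(z)\subset U_{\lambda/2}$ and has measure at least $|S(z)|/c$. Since it is not good, the average of $H^p$ over it exceeds $(\delta\lambda)^p$. Hence $S(z)$ satisfies \eqref{eq:intrinsic} with a constant $\kappa$ that depends only on the data. Let $\eta$ be the corresponding constant from Lemma~\ref{lem:reverse}.

For $k=1,2,\dots$ in turn, select a maximal disjoint family among those $S(z)$, $z\in E'$, that have $k(z)=k$ and meet none of the cylinders selected earlier. We obtain an at most countable disjoint family $S(z_i)$, and we write $k_i:=k(z_i)$. For every $z'\in E'$, the cylinder $S(z')$ meets some $S(z_i)$ with $k_i\le k(z')$. Then $P_{k_i}(z')\supset S(z')$ also meets $P_{k_i}(z_i)$, and Lemma~\ref{lem:engulf} shows that $z'\in P_{k_i-1}(z_i)$. The good cylinders $P_{k_i-1}(z_i)$ therefore cover $E'$. With Lemma~\ref{lem:nested} we get
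\[
\iint_{E_\lambda}|Du|^p\dz\le\lambda^p\sum_i|P_{k_i-1}(z_i)|\le c\sum_i\lambda^p|S(z_i)| .
\]
Suppose now that $\lambda\ge\lambda_1:=\lambda_o/\eta$. Then $\lambda\ge2\lambda_o$, and the disjoint cylinders $S(z_i)$ lie in $U_{\lambda/2}\subset U_{\eta\lambda}$. Applying Lemma~\ref{lem:reverse} to each of them, we arrive at
\begin{equation}\label{eq:level}
\iint_{E_\lambda}|Du|^p\dz\le c\lambda^{p-m}\iint_{E_{\eta\lambda}}|Du|^m\dz+c\iint_{U\cap\{|F|>\eta\lambda\}}|F|^p\dz .
\end{equation}

\subsection{Final argument}

On $U$ define
\[
f(z):=\min\big\{|Du(z)|,\ \lambda_o(4\|z\|-2)_+^{-1/\beta}\big\},
\]
where the second entry is $+\infty$ if $\|z\|\le\frac12$. Then $f\le|Du|$, with equality on $Q_{1/2}$, and $E_\lambda=\{f>\lambda\}$ for all $\lambda\ge\lambda_o$.

Let $0<\eps\le\min\{1,\frac\sigma p-1\}$ and $j>\lambda_1$, and put $f_j:=\min\{f,j\}$. Multiply \eqref{eq:level} by $\eps p\lambda^{\eps p-1}$ and integrate over $\lambda\in(\lambda_1,j)$. In the first term on the right, only levels $\lambda<\min\{j,f/\eta\}\le f_j/\eta$ contribute. Fubini's theorem therefore gives
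\begin{align*}
\iint_U|Du|^p\big(f_j^{\eps p}-\lambda_1^{\eps p}\big)\dz
&\le\frac{c\,\eps p}{p-m}\iint_U|Du|^m\Big(\frac{f_j}\eta\Big)^{p-m+\eps p}\dz\\
&\quad+c\,\eta^{-\eps p}\iint_U|F|^{p(1+\eps)}\dz\\
&\le c_2\,\eps\iint_U|Du|^pf_j^{\eps p}\dz+c\iint_U|F|^{p(1+\eps)}\dz,
\end{align*}
where $c_2\ge1$ depends only on the data. Set $\eps_o:=1/(2c_2)$. For $\eps\le\eps_1$, the first term on the right is finite and can be absorbed. Letting $j\to\infty$, we obtain
\[
\iint_{Q_{1/2}}|Du|^{p(1+\eps)}\dz\le2\lambda_1^{\eps p}\iint_{Q_1}|Du|^p\dz+c\iint_{Q_1}|F|^{p(1+\eps)}\dz .
\]
Since $\lambda_1^{\eps p}=\eta^{-\eps p}(LM)^{\eps d}\le cM^{\eps d}$, this is the estimate of Theorem~\ref{thm:main}. Every compact subset of $\Omega_T$ is covered by finitely many cylinders $Q_{\varrho/2}$ with $Q_\varrho\Subset\Omega_T$, so $Du\in L^{p(1+\eps_1)}_{\loc}(\Omega_T,\R^{Nn})$. \qed

\end{document}
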